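\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tG}{\widetilde\Gamma}

\title[Monodromy and complete intersections in Grassmannians]{On arithmetic and thin monodromy for mirrors of Calabi--Yau complete intersections in Grassmannians}
\author{Claude}
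\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper decides whether the mirror monodromy group is arithmetic or thin for every Calabi--Yau complete intersection of odd dimension at least three in a Grassmannian $\Gr(k,n)$, $2\le k\le n-2$. The group is always Zariski dense in a symplectic group. It has finite index in the integral symplectic group, with exactly two exceptions: the quartic section of $\Gr(2,4)$, which is a hypergeometric example of Brav and Thomas, and the three-dimensional linear section of $\Gr(3,6)$. We obtain generators of the monodromy group from the Stokes data of the quantum differential equation of the Grassmannian, and deduce arithmeticity from the position of the critical values of its superpotential in the plane.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose $\Gamma$ is the monodromy group of a Picard--Fuchs equation. It preserves a lattice, and it is called \emph{arithmetic} if it has finite index in the integral points of its Zariski closure, and \emph{thin} otherwise. The Zariski closure is usually accessible, but there is no general method for deciding between the two alternatives. This problem, in particular for the one-parameter families of mirror symmetry, is discussed by Sarnak in \cite{Sarnak}.

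The mirrors of complete intersections in projective space have hypergeometric Picard--Fuchs equations, and most known results concern these. The next series of one-parameter mirror families is that of Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCFKvS}, attached to complete intersections in Grassmannians. In this paper we solve the problem for the odd-dimensional members of this series. We first recall what is known, and then state the classification and describe its proof.

\subsection{Overview of earlier results}

\subsubsection*{Hypergeometric equations.}
There are fourteen hypergeometric equations associated with Calabi--Yau threefolds. Seven have thin monodromy, by Brav and Thomas \cite{BT}; the mirror quintic is one of them. The other seven are arithmetic, by Singh and Venkataramana \cite{SV,Singh}. Arithmetic hypergeometric groups of higher rank are found in \cite{SV,BDN}. Filip \cite{Filip} explained the seven thin cases by Hodge theory.

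\subsubsection*{Other equations of order four.}
Monodromy matrices of many non-hypergeometric equations were computed numerically in \cite{vEvS,CYY}. Hofmann and van Straten \cite{HvS} studied by computer the index of some groups of this kind in $\Sp_4(\Z)$.

\subsubsection*{Grassmannians.}
Let $X=\Gr(k,n)$, of dimension $N=k(n-k)$. Let $Y\subset X$ be a smooth complete intersection of multidegree $m=(m_1,\dots,m_s)$ with $\sum m_i=n$. It is a Calabi--Yau manifold of dimension $N-s$. The principal period of its mirror family is
\begin{equation}\label{e:period}
\varpi(t)=\sum_{d\ge0}(m_1d)!\cdots(m_sd)!\,A_d\,t^d ,
\end{equation}
where $\sum A_dq^d$ is the coefficient of the unit class in the $J$-function of $X$. Explicitly,
\begin{equation}\label{e:binomial}
A_d=\frac1{(d!)^n}\sum_{(b_{ij})}\ \prod_{i=1}^{k-1}\prod_{j=1}^{n-k-1}\binom{b_{i+1,j}}{b_{ij}}\binom{b_{i,j+1}}{b_{ij}},
\end{equation}
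with $b_{ij}=d$ if $i=k$ or $j=n-k$. This formula was conjectured in \cite{BCFKvS} and proved in general in \cite{MR}. The \emph{Picard--Fuchs operator} $\mathcal P_Y$ is the differential operator of least order over $\C(t)$ which annihilates $\varpi$. We write $\Gamma_Y$ for its monodromy group. The best known example is the linear section of $\Gr(2,7)$ studied by R{\o}dland \cite{Rodland}.

\subsection{The classification}

\begin{theorem}\label{t:main}
Let $2\le k\le n-2$, and suppose that $\dim Y$ is odd and at least $3$. Then $\mathcal P_Y$ is irreducible. Its solution space has a rational form $V$, with a $\Gamma_Y$-invariant lattice $V_\Z$ and symplectic form, and $\Gamma_Y$ is Zariski dense in $\Sp(V)$. The index of $\Gamma_Y$ in $\Sp(V_\Z)$ is infinite if
\[
X=\Gr(2,4),\ m=(4),\qquad\text{or}\qquad X=\Gr(3,6),\ m=(1^6),
\]
and it is finite in all other cases.
\end{theorem}

For the six families of threefolds in \cite{BCFKvS} this reads as follows.
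\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$X$ & $m$ & $\Gamma_Y$\\ \hline\hline
$\Gr(2,4)$ & $(4)$ & thin\\
$\Gr(2,5)$ & $(1,1,3)$ and $(1,2,2)$ & arithmetic\\
$\Gr(2,6)$ & $(1^4,2)$ & arithmetic\\
$\Gr(2,7)$ & $(1^7)$ & arithmetic\\
$\Gr(3,6)$ & $(1^6)$ & thin\\ \hline
\end{tabular}
\end{center}
The first line is the intersection of a quadric and a quartic in $\mathbb P^5$, for which the result is known \cite{BT}. We therefore assume from now on that $n\ge5$ and, by duality, that $2\le k\le n/2$. We always assume that $\dim Y\ge 3$ is odd. In even dimension the monodromy is orthogonal, and our method does not decide the question.

\subsection{The monodromy theorem and the method of proof}

We first prove that $\Gamma_Y$ is generated by tensoring with $\OO(1)$ and by explicit products of transvections in the $K$-theory of $X$ (Theorem~\ref{t:monodromy}). A description of this shape is predicted by homological mirror symmetry; see \cite{Horja,Golyshev} for toric and projective complete intersections. Our input is the Stokes data of the quantum differential equation of $X$ \cite{Guzzetti,Ueda,GGI}. For $s=1$ the passage from Stokes data to monodromy is the classical Laplace transform \cite{BJL}. For general $s$ we use a Mellin--Barnes integral. The grouping of critical values into sectors follows the picture of Lefschetz decompositions in \cite{KS}.

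By the criterion of \cite{SV,BDN}, it then suffices to find two independent orthogonal vanishing cycles. Up to a common factor, the critical values are the sums of $k$ distinct vertices of a regular $n$-gon. The cycles vanishing along the segment between two critical values are orthogonal unless that segment is a sum of parallel chords of the $n$-gon. In Section~\ref{s:large} we use this to treat all $n\ge7$. Section~\ref{s:small} deals with $n=5,6$. In Section~\ref{s:thin} we show that Filip's argument applies to the remaining example.

\section{The quantum differential equation of the Grassmannian}

\subsection{Notations and definitions}

Put $\zeta=e^{2\pi i/n}$ and $a=(k-1)/2$. The variable $y$ lies in the universal cover of $\C^*$, on which $\zeta^j$ acts as the rotation by $2\pi j/n$. Let $\vartheta=y\,d/dy$ and
\[
\phi(y)=\frac1{2\pi i}\int_{\re\sigma=1}\Gamma(\sigma)^n(y/n)^{-n\sigma}d\sigma,\qquad \phi_j(y)=\phi(\zeta^jy)\quad(j\in a+\Z).
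\]
The $\phi_j$ span a lattice $P$ in the solution space of
\begin{equation}\label{e:Pn}
(-\vartheta)^nf=(-1)^{k-1}y^nf .
\end{equation}
It is a copy of $K(\mathbb P^{n-1})$, with Euler form $\chi(\phi_i,\phi_j)=\binom{j-i+n-1}{n-1}$ and with the operator $T\phi_j=\phi_{j+1}$.

Let $K=\bigwedge^kP$, with the induced form $\chi$ and operator $T$. Let $S$ and $Q$ be the tautological sub- and quotient bundles on $X$. As in \cite[Section 6]{GGI}, we identify $K$ with $K(X)$ so that
\[
\phi_{-a+\lambda_k}\wedge\phi_{-a+1+\lambda_{k-1}}\wedge\dots\wedge\phi_{a+\lambda_1}
\]
is the Schur functor of $S^*$ with highest weight $\lambda$. Then $\chi$ is the Euler form and $T$ is tensoring with $\OO(1)$. Serre duality reads $\chi(E,T^{-n}F)=(-1)^N\chi(F,E)$. We set
\[
\Lambda=\prod_{i=1}^s(1-T^{-m_i})=\sum_{J\subset\{1,\dots,s\}}(-1)^{|J|}T^{-m_J},\qquad \la E,F\ra=\chi(E,\Lambda F),
\]
where $m_J=\sum_{i\in J}m_i$. The form $\la\ ,\ \ra$ is the Euler form of the restrictions to $Y$, so it is alternating. We write $t_E(F)=F-\la E,F\ra E$.

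Define a linear map $E\mapsto z_E$ on $K_\C$ by the Wronskian
\[
z_{f_1\wedge\dots\wedge f_k}=\det(\vartheta^{i-1}f_j)_{1\le i,j\le k}.
\]
With $q=(-y/n)^n$ we have $z_E\in\C[[q]][\log q]$, and $z_{TE}(y)=z_E(\zeta y)$. By the Hori--Vafa formula \cite{BCK}, the Wronskian of the class of a point is a nonzero multiple of $\sum A_dq^d$.

\subsection{Stokes decompositions}

We call the numbers $\zeta^j$, $j\in a+\Z$, the \emph{roots}. The \emph{exponents} are the sums $u_I=\sum_{\alpha\in I}\alpha$ over sets $I$ of $k$ distinct roots. Their convex hull is a regular $n$-gon with vertices $\zeta^pu_0$, $p\in\Z$, where
\[
I_0=\{\zeta^{-a},\dots,\zeta^a\},\qquad u_0=u_{I_0}=\sin(k\pi/n)/\sin(\pi/n).
\]
Each vertex comes from a single $I$, and there is no other exponent on the boundary.

A real number $\theta$ is \emph{generic} if $h_\theta(u)=\im(e^{-i\theta}u)$ separates distinct exponents. We write $\theta\pm0$ for $\theta\pm\varepsilon$ with $\varepsilon>0$ small. Let $\mathbb H_\theta$ be the closed half-plane $|\arg y+\theta|\le\pi/2$. In our normalisation the Stokes data of projective space take the following form.

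\begin{theorem}[{\cite{Guzzetti}, \cite[Section 5]{GGI}}]\label{t:stokes}
For generic $\theta$ there is a $\Z$-basis $(e^\theta_\alpha)$ of $P$, indexed by the roots, such that $e_\alpha^\theta$ is asymptotic in $\mathbb H_\theta$ to a nonzero multiple of $y^{(1-n)/2}e^{-\alpha y}$. It is unique up to signs and has the following properties.
\begin{enumerate}
\item[(a)] $\chi(e^\theta_\alpha,e^\theta_\alpha)=1$, and $\chi(e^\theta_\alpha,e^\theta_\beta)=0$ if $h_\theta(\alpha)>h_\theta(\beta)$.
\item[(b)] $e^\theta_{\zeta^j}=\pm\phi_j$ if $|\theta-2\pi j/n|<\pi/2+\pi/n$.
\item[(c)] Up to sign, $e_\alpha^{\theta+0}$ and $e_\alpha^{\theta-0}$ differ by a multiple of $e_\beta^{\theta+0}$ if there is a root $\beta\in\alpha+\R_{>0}e^{i\theta}$, and they agree otherwise.
\item[(d)] $\chi(f,g)$ is a fixed multiple of $\sum_{i=0}^{n-1}(-1)^i(\vartheta^if)(e^{-\pi \sqrt{-1}}y)\,(\vartheta^{n-1-i}g)(y)$.
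\end{enumerate}
\end{theorem}

Put $e_I^\theta=\bigwedge_{\alpha\in I}e^\theta_\alpha$, and let $\Phi_u^\theta\subset K$ be the span of the $e^\theta_I$ with $u_I=u$. Thus $K=\bigoplus_u\Phi^\theta_u$ and $T\Phi_u^\theta=\Phi_{\zeta u}^{\theta+2\pi/n}$. By (b) we have $\Phi^\theta_{u_0}=\Z\OO$ for $|\theta|<2\pi/n$.

\begin{lemma}\label{l:stokes}
\begin{enumerate}
\item If $\chi(e_I^\theta,e_J^\theta)\ne0$, there is a bijection $I\to J$ which weakly increases $h_\theta$. In particular the $e_I^\theta$ in $\Phi_u^\theta$ are orthonormal, and $\chi(\Phi^\theta_u,\Phi^\theta_v)=0$ if $h_\theta(u)>h_\theta(v)$.
\item $\chi(\Phi^\theta_u,\Phi_v^{\theta-\pi})=0$ if $u\ne v$.
\item For any real $\theta$, the sum of the $\Phi_v^{\theta\pm0}$ over $v\in u+\R_{\ge0}e^{i\theta}$ does not depend on the sign. For $E$ in this sum, $z_E=O(|y|^C|e^{-uy}|)$ as $y\to\infty$ in $\mathbb H_\theta$, for some $C$. The same bound holds for the Wronskians formed with any other $k$ derivatives.
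\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from (a) by expanding a determinant. For (2), the constant in (d) with $f=e_\alpha^\theta$, $g=e_\beta^{\theta-\pi}$, $\alpha\neq\beta$, tends to zero along some ray of $\mathbb H_{\theta-\pi}$, so it vanishes. Part (3) follows from (c), because $\mathbb H_{\theta+0}$ and $\mathbb H_{\theta-0}$ cover $\mathbb H_\theta$ and $|e^{-vy}|\le|e^{-uy}|$ there.
\end{proof}

A \emph{lifted exponent} is a pair $\mu=(u,\theta)$, where $u\neq0$ is an exponent and $\theta\in\R$ is an argument of $u$. We put $\Psi_\mu=\Phi_u^{\theta+0}$ and $T\mu=(\zeta u,\theta+2\pi/n)$. We order the lifted exponents lexicographically by $(\theta,-|u|)$. A \emph{block} is the sum of the $\Psi_\mu$ over an interval $[\nu,T\nu)$ or $(\nu,T\nu]$.

\begin{lemma}\label{l:block}
If $E$ and $F$ lie in the same block, then $\chi(E,T^{-j}F)=0$ for $0<j<n$. Consequently
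\begin{equation}\label{e:block}
\la E,F\ra=\chi(E,F)-\chi(F,E).
\end{equation}
\end{lemma}

\begin{proof}
It suffices to show that $\chi(\Psi_\mu,\Psi_\nu)=0$ for $\nu<\mu<T^n\nu$. If the arguments of $\mu$ and $\nu$ differ by $0$ or $2\pi$, this is Lemma~\ref{l:stokes}(1), together with Serre duality in the second case. Otherwise, by Lemma~\ref{l:stokes}(3), there is a ray along which all Wronskians of $\Psi_\nu$ at $y$ and of $\Psi_\mu$ at $e^{-\pi i}y$ decay, and we apply (d). Only the two extreme terms of $\Lambda$ now contribute to $\la E,F\ra$, and $N+s$ is odd.
\end{proof}

\subsection{The primitive part}

\begin{lemma}\label{l:primitive}
There is a $T$-stable decomposition $K_\Q=K^0\oplus K^1$, orthogonal for $\chi$ on both sides and compatible with every $\Phi^\theta_u$, such that $\OO\in K^0$ and $z$ vanishes on $K^1$. The map $z$ identifies $K^0_\C$ with the solution space of an irreducible operator over $\C(q)$.
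\end{lemma}

\begin{proof}
By Katz \cite{Katz87}, the differential Galois group of \eqref{e:Pn} over $\C(q)$ is $\SL_n$ for odd $n$ and $\Sp_n$ for even $n$. The map $z$ is equivariant and nonzero. For odd $n$ we take $K^1=0$.

For even $n$ the invariant form is $\omega(f,g)=\chi(T^{n/2}f,g)$, by (d). Let $K^0$ be the primitive part of $\bigwedge^kP_\Q$, which is irreducible, and let $K^1=\omega^{-1}\wedge\bigwedge^{k-2}P_\Q$. These are $T$-stable and orthogonal. By (d) the functionals $f\mapsto\vartheta^if(y)$, $0\le i<k$, span an isotropic subspace, so $z$ kills $K^1$. Finally, as in Lemma~\ref{l:stokes}(2), $\omega$ pairs $e^\theta_\alpha$ only with $e^\theta_{-\alpha}$. This gives the compatibility with $\Phi^\theta_u$. It also gives $\OO\in K^0$, since $I_0$ contains no antipodal pair.
\end{proof}

We define
\[
V=K^0/(K^0\cap\ker\Lambda).
\]
It is a symplectic space for $\la\ ,\ \ra$. We write $E\mapsto\bar E$ for the projection $K_\Q\to V$, and $V_\Z$ for the image of $K$. We have $\la\bar E,\bar F\ra=\la E,F\ra$ whenever one of $E,F$ lies in $K^0$. The Hilbert polynomial $\la\OO,T^j\OO\ra$ of $Y$ has degree at least $3$, so $\dim V\ge4$.

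\section{The monodromy of the Picard--Fuchs operator}

\begin{defn}
Let $L$ be a sublattice of a block such that $\chi|_L$ is unimodular. For $G\in K$ put $C_L(G)=G-E$, where $E\in L$ is determined by $\chi(E',E)=\la E',G\ra$ for all $E'\in L$.
\end{defn}

It follows from \eqref{e:block} that
\begin{equation}\label{e:coxeter}
C_{L_1\oplus L_2}=C_{L_1}C_{L_2}\qquad\text{if }\chi(L_2,L_1)=0.
\end{equation}
In particular, if $\Phi_u^\theta$ lies in a block then $C_{\Phi^\theta_u}$ is the product of the commuting transvections $t_{e^\theta_I}$, $u_I=u$. It preserves $K^0$ and $K^1$, and
\begin{equation}\label{e:positive}
\la G,C_{\Phi^\theta_u}G-G\ra=\sum_{u_I=u}\la e^\theta_I,G\ra^2 .
\end{equation}
Let $\tG\subset\mathrm{GL}(K)$ be the group generated by $T$ and all the $C_{\Psi_\mu}$.

\begin{theorem}\label{t:monodromy}
The solution space of $\mathcal P_Y$ is isomorphic to $V_\C$ in such a way that $\Gamma_Y$ is the image of $\tG$. This image is Zariski dense in $\Sp(V)$.
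\end{theorem}

The proof has two steps. We attach a function to every class in $K$ and compute its analytic continuation. We then show that the space of functions attached to $\Lambda K$ is irreducible.

\subsection{Analytic continuation}

For $F\in K_\C$ and small $\tau$ in the universal cover of $\C^*$, put
\begin{equation}\label{e:laplace}
\varpi_F(\tau)=\int_{\R_{>0}^s}e^{-x_1-\dots-x_s}\,z_F\Big(\tau\prod_ix_i^{m_i/n}\Big)\,dx,\qquad t=(-\tau/n)^n .
\end{equation}
We have $\varpi_{TF}(\tau)=\varpi_F(\zeta\tau)$. Termwise integration shows that the class of a point gives a multiple of $\varpi(t)$. This class lies in $\Lambda K_\Q$. Let $c=\prod(n/m_i)^{m_i/n}$, so that $c\prod x_i^{m_i/n}\le\sum x_i$.

\begin{prop}\label{p:crossing}
Fix $\theta\in\R$, and let $\ell$ be the ray $\arg\tau=\pi-\theta$.
\begin{enumerate}
\item If there is no exponent in $\R_{>0}e^{i\theta}$, then every $\varpi_F$ extends holomorphically along all of $\ell$.
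\item Let $\tau_1\in\ell$ be such that $-c/\tau_1$ is not an exponent. Let $L$ be the sum of the $\Psi_{(u,\theta)}$ with $|u|>c/|\tau_1|$. Then the continuation of $\varpi_{\Lambda G}$ across $\ell$ at $\tau_1$, in the direction of increasing argument, is $\varpi_{\Lambda C_LG}$.
\end{enumerate}
\end{prop}

In (2) the functions on the two sides of $\ell$ are those given by (1).

\begin{proof}
Suppose first that $\chi(L,F)=0$. By Lemma~\ref{l:stokes}(2), $F$ is a sum of elements of spaces $\Phi_v^{\theta-\pi+0}$ whose exponent $v$ does not occur in $L$. We treat each summand separately, using the bound of Lemma~\ref{l:stokes}(3) on the half-plane bisected by $\ell$. If $v\in\R_{\ge0}e^{i\theta}$, then $|v\tau_1|<c$, and \eqref{e:laplace} converges near the segment $(0,\tau_1]$. Otherwise $\re(vy)>0$ on some ray in the interior of the half-plane. We then rotate all the $x_i$ by a common angle in $(-\pi/2,\pi/2)$, and the integral converges near all of $\ell$. So $\varpi_F$ is holomorphic near $(0,\tau_1]$. Taking $L=0$ proves (1).

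Now let $E\in L$. After rotating $y$ and $\tau$ we may assume that $\theta=0$. Let $\rho>c/|\tau_1|$ be the least exponent occurring in $L$, and put $\hat z(\sigma)=\int_0^\infty z_E(y)y^{\sigma-1}dy$. Move the path to $\arg y=\arg\sigma$. Lemma~\ref{l:stokes}(3) and Stirling's formula then give
\begin{equation}\label{e:mellinbound}
|\hat z(\sigma)|\le C|\sigma|^C\,|\Gamma(\sigma)|\,\rho^{-\re\sigma}\qquad(\re\sigma\ge1/2).
\end{equation}
By Mellin inversion,
\[
\varpi_E(\tau)=\frac1{2\pi i}\int_{\re\sigma=1/2}\hat z(\sigma)\prod_j\Gamma(1-m_j\sigma/n)\,\tau^{-\sigma}d\sigma .
\]
This converges for $|\arg\tau|<\pi$, and has distributional boundary values on $\arg\tau=\pm\pi$. Using these boundary values for the two extreme subsets $J$, the reflection formula gives an identity of distributions in $r>0$:
\[
\sum_J(-1)^{|J|}\varpi_E(re^{\pi i}\zeta^{-m_J})=\frac{(-2\pi i)^s}{2\pi i}\int_{\re\sigma=1/2}\frac{\hat z(\sigma)\,r^{-\sigma}}{\prod_j\Gamma(m_j\sigma/n)}\,d\sigma .
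\]
By \eqref{e:mellinbound} the last integrand is $O(|\sigma|^{C'}(c/\rho r)^{\re\sigma})$ on $\re\sigma\ge1/2$, and it is holomorphic there. By the Paley--Wiener theorem the distribution vanishes for $r>c/\rho$.

The term $J=\emptyset$ is the boundary value of $\varpi_E$ from the side of smaller argument. The other terms add up to the boundary value of $\varpi_{\Lambda E-E}$ from the other side. By the one-dimensional edge-of-the-wedge theorem, $\varpi_E$ continues across $\ell$ at $\tau_1$ to $\varpi_{E-\Lambda E}$.

Finally, write $\Lambda G=F+E$ with $E\in L$ and $\chi(L,F)=0$. Then $C_LG=G-E$, and $\varpi_{\Lambda G}$ continues to $\varpi_{F+E-\Lambda E}=\varpi_{\Lambda C_LG}$.
\end{proof}

\subsection{Irreducibility}

\begin{proof}[Proof of Theorem~\ref{t:monodromy}]
The transform $\mathcal L\colon z_F\mapsto\varpi_F$ sends $q^d$ to $\prod\Gamma(1+m_id)\,t^d$, and acts on logarithmic terms by differentiating this rule in $d$. It is injective on $\C[[q]][\log q]$. Hence $G\mapsto\varpi_{\Lambda G}$ identifies $V_\C$ with a space $W$ of functions containing $\varpi$. By Proposition~\ref{p:crossing} and \eqref{e:coxeter}, $W$ is stable under analytic continuation, and its monodromy group is the image of $\tG$.

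By \eqref{e:binomial} the coefficients of $\varpi$ are multiple binomial sums. So $\varpi$ is the diagonal of a rational function \cite{BLS}, and $\mathcal P_Y$ defines a subquotient of a Gauss--Manin connection \cite{Christol}. In particular $\mathcal P_Y$ is Fuchsian. Its solution space is therefore spanned by the continuations of $\varpi$, and lies in $W$. Let $U\ne0$ be a monodromy invariant subspace of this solution space. It is the solution space of a Fuchsian operator $\mathcal M=\sum_{j=0}^bt^jP_j(D)$, where $D$ denotes the Euler operator in $t$ or in $q$. We will show that $U=W$.

Put $\delta_j(D)=\prod_i\prod_{l=0}^{m_ij-1}(m_iD-l)$. Then $\mathcal LD=D\mathcal L$ and $\mathcal Lq^j=\delta_j(D)t^j\mathcal L$, so
\[
\delta_b(D)\,\mathcal M\,\mathcal L=\mathcal L\,\mathcal M',\qquad \mathcal M'=\sum_j(\delta_b/\delta_j)(D)\,q^jP_j(D).
\]
Thus $\mathcal M'$ kills some nonzero $z_F$. By Lemma~\ref{l:primitive} it kills all of them, and so the Fuchsian operator $\delta_b(D)\mathcal M$ kills $W$. The solutions of $\delta_b(D)$ have no singularities in $\C^*$. Hence every $C_{\Psi_\mu}$ acts trivially on $W/U\cong\mathcal MW$.

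Suppose that $W\neq U$. As $T$ is unipotent, $W$ then has a nonzero invariant functional. Using the symplectic form we find a rational $G\in K^0$ such that $\bar G\ne0$ is fixed by $\tG$. By \eqref{e:positive} we have $\chi(\Psi_\mu,\Lambda G)=0$ for all $\mu$. The first paragraph of the proof of Proposition~\ref{p:crossing} and the $T$-invariance show that $\varpi_{\Lambda G}$ is an entire function of $t$. It satisfies a Fuchsian equation, so it is a polynomial. Then $z_{\Lambda G}$ is a nonzero polynomial in $q$, contrary to Lemma~\ref{l:primitive}.

So $W$ is the solution space of $\mathcal P_Y$ and is irreducible. The group $\Gamma_Y$ is generated by unipotent elements, so its Zariski closure is connected. It contains the transvection $t_\OO$. A connected irreducible subgroup of $\Sp(V_\C)$ containing a transvection is the whole group \cite[Theorem 1.5]{Katz90}.
\end{proof}

\section{Arithmeticity for $n\ge7$}\label{s:large}

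\subsection{A criterion}

We use the following form of \cite[Theorem 1.2]{SV}.

\begin{theorem}[\cite{SV}]\label{t:SV}
Let $\Gamma\subset\Sp(V_\Z)$ be Zariski dense. Suppose it contains transvections along three vectors which span a non-isotropic three-dimensional space $W$. If the group they generate contains an element acting on $W$ as a nontrivial element of the unipotent radical of $\Sp(W)$, then $\Gamma$ has finite index.
\end{theorem}

Part (1) of the next lemma is the reformulation used in \cite{BDN}.

\begin{lemma}\label{l:criterion}
Let $\dim V\ge4$. A Zariski dense subgroup $\Gamma\subset\Sp(V_\Z)$ has finite index if it contains any of the following:
\begin{enumerate}
\item transvections along independent vectors $\delta_1,\delta_2$ with $\la\delta_1,\delta_2\ra=0$;
\item a transvection along $\delta$, and an element $1+\nu$ with $\nu^2=0$, $\nu\delta=0$ and $\nu V\not\subset\Q\delta$;
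\item transvections $x\mapsto x-\lambda\la\delta_i,x\ra\delta_i$, $i=1,2$, with $|\lambda\la\delta_1,\delta_2\ra|\in\{1,2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Gamma$-orbit of a nonzero vector is Zariski dense in $V$. For (1), choose $\delta_3\in\Gamma\delta_1$ orthogonal to neither $\delta_1$ nor $\delta_2$, and let $W$ be the span of the three vectors. The vectors $\delta_1,\delta_2$ are proportional modulo the radical of $W$. Hence a product of nonzero powers of the first two transvections is trivial on $W$ modulo the radical. It fixes the radical and moves $\delta_3$, so Theorem~\ref{t:SV} applies.

For (2), let $g(x)=x-\lambda\la\delta,x\ra\delta$ be the transvection. Choose $\delta'\in\Gamma\delta$ with $\la\delta,\delta'\ra\ne0$ and $\nu\delta'\notin\Q\delta$. For $h=(1+\nu)^ig^j$ we have
\[
\la\delta',h\delta'\ra=i\la\delta',\nu\delta'\ra+j\lambda\la\delta,\delta'\ra^2,
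\]
which vanishes for suitable integers with $i\neq0$. The element $h$ is unipotent and moves $\delta'$. So $\delta'$ and $h\delta'$ are independent, and (1) applies.

For (3), the two transvections generate a subgroup of finite index of $\SL_2(\Z)$ on the plane $W'=\Q\delta_1+\Q\delta_2$, and act trivially on $W'^\perp$. Thus $\Gamma$ contains a transvection along every nonzero vector of $W'$. Choose $\delta_3\in\Gamma\delta_1$ outside $W'\cup W'^\perp$, and apply (1) to $\delta_3$ and its orthogonal projection to $W'$.
\end{proof}

\subsection{Vanishing cycles along a segment}

The generators of $\tG$ are attached to radial directions. We now allow other directions. Fix $p\in\{-1,0\}$, and let $\Delta$ be the triangle with vertices $0$, $\zeta^pu_0$, $\zeta^{p+1}u_0$. Its \emph{outer edge} is the open side opposite $0$. Call an exponent $u$ \emph{inner} if
\[
u\ne0,\qquad u\ne\zeta^pu_0,\qquad 2\pi p/n\le\arg u<2\pi(p+1)/n.
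\]
Let $\mathcal B$ be the sum of the $\Psi_{(u,\arg u)}$ over inner $u$. Then $\mathcal B+\Z\OO$ is a block. For inner $u$, let $\Theta_u$ be the interval of those $\theta$ for which $u+\R_{>0}e^{i\theta}$ meets the outer edge, lifted to $\R$ so as to contain $\arg u+0$.

\begin{lemma}\label{l:rotate}
If $u$ is inner and $\theta\in\Theta_u$ is generic, then $\Phi_u^\theta\subset\mathcal B$ and $C_{\Phi_u^\theta}\in\tG$.
\end{lemma}

\begin{proof}
We use induction on the distance from $u$ to the line containing the outer edge. The statement holds for $\theta=\arg u+0$. We must show that it persists across each $\theta_1\in\Theta_u$.

Let $L$ be the sum of the $\Phi_v^{\theta_1\pm0}$ over $v\in u+\R_{>0}e^{i\theta_1}$. These $v$ are inner and closer to the outer edge, and $\theta_1\in\Theta_v$. By induction and \eqref{e:coxeter} we have $L\subset\mathcal B$ and $C_L\in\tG$. Write $\Phi^\pm=\Phi_u^{\theta_1\pm0}$. Lemma~\ref{l:stokes} gives
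\[
\Phi^+\oplus L=\Phi^-\oplus L,\qquad \chi(\Phi^+,L)=0,\qquad\chi(L,\Phi^-)=0 .
\]
So if one of $\Phi^\pm$ lies in $\mathcal B$, both do. For $E\in\Phi^+$, equation \eqref{e:block} then gives $\chi(L,C_LE)=0$, that is, $C_LE\in\Phi^-$. Moreover $\chi(C_LE,C_LF)=\chi(E,F)$ for $E,F\in\Phi^+$. Hence $C_{\Phi^-}=C_LC_{\Phi^+}C_L^{-1}$.
\end{proof}

\begin{prop}\label{p:orthogonal}
Let $u$ be inner, with $\theta_0=\arg(u_0-u)\in[0,\pi/n)$. Suppose that $u_0-u$ is not a sum of chords $\alpha-\beta\in\R_{>0}e^{i\theta_0}$, where $\alpha\in I_0$ and $\beta$ is a root. Then $\la\OO,\Phi_u^\theta\ra=0$ for $\theta\in\Theta_u$ close to $\theta_0$. If moreover some $E\in\Phi_u^\theta$ satisfies $\bar E\notin\Q\bar\OO$, then $\Gamma_Y$ is arithmetic.
\end{prop}

\begin{proof}
Let $u_I=u$, and suppose that $\chi(\OO,e^\theta_I)$ or $\chi(e_I^\theta,\OO)$ is nonzero. Since $\OO=\pm e^\theta_{I_0}$, Lemma~\ref{l:stokes}(1) gives a bijection $\beta\colon I_0\to I$ such that the numbers $h_\theta(\alpha-\beta(\alpha))$ all have the same weak sign. The same is then true for $h_{\theta_0}$. But their sum $h_{\theta_0}(u_0-u)$ is zero, so each $\alpha-\beta(\alpha)$ is a real multiple of $e^{i\theta_0}$. These multiples have the same weak sign and add up to $u_0-u$, against the hypothesis. The first claim now follows from \eqref{e:block}.

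By Lemma~\ref{l:rotate}, $C_{\Phi^\theta_u}$ acts on $V$ as an element $1+\nu$ of $\Gamma_Y$, with $\nu^2=0$ and $\nu\bar\OO=0$. By \eqref{e:positive} the kernel of $\nu$ is the orthogonal of the image of $\Phi^\theta_u$. Hence $\nu V$ is the span of that image, and Lemma~\ref{l:criterion}(2) applies.
\end{proof}

To verify the last hypothesis, note that $\bar E=\lambda\bar\OO$ forces the polynomial $\chi(E(j))-\lambda\chi(\OO(j))$ to have degree less than $s\le N-3$. In particular it forces $c_1(E)=0$.

\subsection{The choice of a critical value}

\begin{prop}\label{p:large}
If $n\ge7$, then $\Gamma_Y$ is arithmetic.
\end{prop}

\begin{proof}
Write $s_j=\sin(j\pi/n)$ and $c_j=\cos(j\pi/n)$. Let $[i;j]$ be the Schur functor of $S^*$ with highest weight $(i,0,\dots,0,-j)$.

\emph{Case 1: $n$ is odd, or $n\ge2k+4$.} Let $I$ be obtained from $I_0$ by replacing $\zeta^{\pm a}$ with $\zeta^{\pm(a+1)}$. Then
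\[
u_0-u_I=2(c_{k-1}-c_{k+1}),\qquad u_I=u_0(1-4s_1^2)>0 .
\]
So $u_I$ is inner for $p=0$, and $\theta_0=0$. For odd $n$ there are no horizontal chords. For even $n$ a horizontal chord with an end in $I_0$ has length at least $2c_{k-1}$, and this exceeds $u_0-u_I$ because $c_{k+1}>0$. Thus the chord condition holds.

By Theorem~\ref{t:stokes}(b), $e_I^\theta=\pm[1;1]=\pm\ad S$. Weyl's dimension formula gives
\begin{equation}\label{e:adS}
\chi(\ad S(j))=(k^2-1)\frac{j(j+n)}{(j+k)(j+n-k)}\,\chi(\OO(j)).
\end{equation}
This differs from every multiple of $\chi(\OO(j))$ by a polynomial of degree at least $N-2$. Proposition~\ref{p:orthogonal} applies.

\emph{Case 2: $n=2k$ or $n=2k+2$, so that $n\ge8$.} Let $I$ be obtained from $I_0$ by replacing $\zeta^a$ with $\zeta^{a+2}$ and $\zeta^{-a}$ with $\zeta^{-a-1}$. With $\eta=e^{\pi i/n}$ we find
\begin{align*}
n=2k:&\quad u_0-u_I=2s_2\eta+2s_1, & \im(\zeta u_I)&=2c_1c_4,\\
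n=2k+2:&\quad u_0-u_I=2s_2+2s_1\eta, & \im(\zeta u_I)&=2c_4 .
\end{align*}
Thus $\im u_I<0\le\im(\zeta u_I)$, and $u_I$ is inner for $p=-1$. Also $0<\theta_0<\pi/n$. For even $n$ the argument of every chord is a multiple of $\pi/n$, so the chord condition holds.

It remains to compute $E=e^\theta_I$ for $0<\theta<\pi/n$, up to sign, from Theorem~\ref{t:stokes}(a)--(c). If $n=2k+2$, the only factor which is not a $\phi_j$ is $\phi_{a+2}-n\phi_{a+1}$. So $E=[2;1]-n[1;1]$, whose first Chern class is nonzero. If $n=2k$, there are two such factors,
\[
\phi_{-a-1}-n\phi_{-a}\qquad\text{and}\qquad\phi_{a+2}-n\phi_{a+1}+\tbinom n2\phi_a .
\]
Using $[i;1]=\Sym^iS^*\otimes S-\Sym^{i-1}S^*$ we get $E=Q^*-\bigwedge^2Q^*\otimes Q$. Its first Chern class is $\binom k2-1\ne0$ times the hyperplane class. Again Proposition~\ref{p:orthogonal} applies.
\end{proof}

\section{The Grassmannians with $n=5$ and $n=6$}\label{s:small}

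\begin{prop}\label{p:small}
If $n\in\{5,6\}$, then $\Gamma_Y$ is arithmetic, except possibly for $X=\Gr(3,6)$ and $m=(1^6)$.
\end{prop}

We prove this in the next two subsections. Let $r$ be the number of $i$ with $m_i=1$.

\subsection{The case of $\Gr(2,5)$ and $\Gr(2,6)$}

A nonzero sum of two roots determines the two roots. By Theorem~\ref{t:stokes}(b), the space $\Psi_\mu$ for $\mu=(\zeta^{-1/2}+\zeta^{3/2},\pi/n)$ is therefore $\Z S^*$. It lies in $K^0$, since $\chi(\OO,S^*)\neq0$. As $S=T^{-1}S^*$, both $t_{S^*}$ and $t_S$ belong to $\tG$. Lemma~\ref{l:block} gives
\[
\la S,\OO\ra=\la\OO,S^*\ra=n,\qquad\la S,S^*\ra=\chi(S,S^*)-r\chi(S,S)=n^2-r .
\]
Hence $t_\OO^{-1}S=S-n\OO=-Q$, so that $t_Q\in\tG$, and
\[
\la S^*,Q\ra=-r .
\]
The images of $S^*$ and $Q$ in $V$ are independent, because their slopes differ. If $r\le2$, then Lemma~\ref{l:criterion}(1) or (3) applies.

The only remaining case is $X=\Gr(2,6)$, $m=(1^4,2)$. Here $Y$ is a threefold with hyperplane class $H$, $H^3=28$ and $\chi(\OO_Y(1))=11$. Record a class on $Y$ by $v=(\mathrm{rk},\,c_1/H,\,H\cdot\mathrm{ch}_2,\,\chi)$. By Riemann--Roch,
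\begin{align*}
\la v,v'\ra&=v_1v_4'-v_4v_1'-v_2v_3'+v_3v_2',\\
Tv&=(v_1,\ v_2+v_1,\ v_3+28v_2+14v_1,\ v_4+v_3+14v_2+11v_1).
\end{align*}
We have $\OO=(1,0,0,0)$ and $S=(2,-1,4,-6)$. Three applications of $t_St_\OO T$ give
\[
\OO\mapsto(30,-19,94,-109)\mapsto(-39,21,-58,109)\mapsto(17,-4,-72,0).
\]
The last vector is orthogonal to $\OO$ and independent of it. We conclude by Lemma~\ref{l:criterion}(1).

\subsection{The case of $\Gr(3,6)$}\label{s:36}

The nonzero exponents are $2\zeta^j$, each occurring once, and $\zeta^j$, each occurring twice. Theorem~\ref{t:stokes} gives $\Phi:=\Phi_1^{0-0}=\Z S\oplus\Z Q^*$. The line $\Phi_\Q\cap K^1$ is orthogonal to $\OO$, so it is spanned by $S-Q^*$. Hence $B=S+Q^*$ spans $\Phi_\Q\cap K^0$, and on $K^0$ we have
\[
C_\Phi(G)=G-\tfrac12\la B,G\ra B .
\]
Let $L=\Phi\oplus\Z\OO$, which is the sum of the $\Psi_\mu$ of argument $0$. By \eqref{e:coxeter} we have $C_L=C_\Phi t_\OO$, so $C_\Phi\in\tG$. Put $R=C_LT$. By Proposition~\ref{p:crossing}, the local monodromy at $t=\infty$ is conjugate to $R^{\pm1}$.

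\begin{lemma}\label{l:series}
Let $\gamma_j=-\frac12\la B,R^jB\ra$. Then
\begin{equation}\label{e:series}
1+\sum_{j\ge1}\gamma_jx^j=\frac{(1-x)^4(1+10x+20x^2+10x^3+x^4)}{(1+x^2)\prod_i(1-x^{m_i})}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf G(x)$ be the matrix with entries $\sum_{j\ge0}\chi(E,T^jF)x^j$ for $E,F\in\{B,\OO\}$. Weyl's dimension formula shows that $(1-x)^{10}\mathsf G(x)$ equals
\[
\begin{pmatrix}2(1+164x+426x^2+164x^3+x^4)&2(6+45x+60x^2+15x^3)\\ 2(15x+60x^2+45x^3+6x^4)&1+10x+20x^2+10x^3+x^4\end{pmatrix}.
\]
Hence $\det\mathsf G=2(1+x^2)/(1-x)^{14}$. Put $\mathsf G_Y=\mathsf G\prod(1-x^{m_i})$. By Lemma~\ref{l:block}, its coefficient of $x^j$ is $\la E,T^jF\ra$ for $j\ge1$, and $\chi(E,F)$ for $j=0$.

Write $R^jB=TR^{j-1}B+p_j$ with $p_j\in\Q B+\Q\OO$, and set $p_0=B$. By the definition of $C_L$,
\[
\chi(E,p_j)=-\la E,TR^{j-1}B\ra\qquad(E\in L,\ j\ge1).
\]
Since $R^jB=\sum_{i\le j}T^{j-i}p_i$, this says that $\mathsf G_Y\cdot\sum p_jx^j=(2,0)^{\mathsf T}$. By Cramer's rule the $B$-coordinate of $\sum p_jx^j$ is the right side of \eqref{e:series}. Finally $\la B,R^jB\ra=-\chi(B,p_j)+\la B,p_j\ra=-\chi(p_j,B)$, which is $-2$ times the $B$-coordinate of $p_j$.
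\end{proof}

There are five multidegrees to consider.
\begin{itemize}
\item For $m=(1,1,2,2)$ we have $\gamma_2=2$, and Lemma~\ref{l:criterion}(3) applies.
\item For $m=(1,1,1,3)$ we have $\gamma_6=0$. The pairs $(\gamma_1,\gamma_2)=(9,9)$ and $(\gamma_7,\gamma_8)=(-27,9)$ are not proportional. So $\bar B$ and $R^6\bar B$ are orthogonal and independent.
\item For $m=(1,5)$ we have $\gamma_{10}=0$, $(\gamma_1,\gamma_2)=(7,-8)$ and $(\gamma_{11},\gamma_{12})=(-65,-8)$. So $\bar B$ and $R^{10}\bar B$ are orthogonal and independent.
\item For $m=(2,4)$ and $m=(3,3)$, the matrix $\mathsf G_Y$ gives $RB=TB+6B-30\,\OO$ and $\la\OO,TRB\ra=420+180-600=0$. Since $c_1(TRB)=4H$, the vectors $\bar\OO$ and $TR\bar B$ are independent.
\end{itemize}
In the last three items we conclude by Lemma~\ref{l:criterion}(1). This proves Proposition~\ref{p:small}.

\section{The linear section of $\Gr(3,6)$}\label{s:thin}

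\begin{prop}\label{p:thin}
If $X=\Gr(3,6)$ and $m=(1^6)$, then $\Gamma_Y$ is thin.
\end{prop}

We first verify the condition called Assumption A in \cite{Filip}. The deduction of thinness from it is due to Filip, and we include the part of his argument that is needed.

Here $\dim V=4$, by the hard Lefschetz theorem for $X$. By Section~\ref{s:36} the local system lives on $C=\mathbb P^1\setminus\{0,t_1,t_2,\infty\}$. Its monodromy at $0$ is a single unipotent Jordan block, and at $t_1$ and $t_2$ it is a transvection. The right side of \eqref{e:series} has reduced denominator $(1-x)^2(1+x^2)$. This is therefore the minimal polynomial of the monodromy at $\infty$.

The local system is absolutely irreducible, real and of geometric origin. So it carries a polarised real variation of Hodge structure \cite[Proposition 1.13]{Deligne}. Because of the monodromy at $0$ we may take the weight to be $3$, the Hodge numbers are $(1,1,1,1)$, and the Higgs fields between consecutive Hodge bundles are nonzero \cite{Schmid}.

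Choose a finite Galois cover $C'\to C$, of degree $d$, on which all local monodromies are unipotent. Let $\mathcal H_1$ and $\mathcal H_2$ be the canonical extensions of $V^{3,0}$ and $V^{2,1}$ to the compactification of $C'$. The logarithmic cotangent bundle $\Omega$ has degree $2d$. The Higgs fields are
\[
\sigma_1\colon\mathcal H_1\to\mathcal H_2\otimes\Omega,\qquad\sigma_2\colon\mathcal H_2\to\mathcal H_2^{-1}\otimes\Omega,
\]
and the transpose of $\sigma_1$.

\begin{lemma}\label{l:A}
The map $\sigma_2$ is an isomorphism.
\end{lemma}

\begin{proof}
Above $t_1$, $t_2$ and $\infty$ the logarithm $\nu$ of the monodromy has rank one. It is a morphism of limit mixed Hodge structures, so the residue of the total Higgs field also has rank one. By symmetry, $\sigma_1$ vanishes at these points and $\sigma_2$ does not. Above $t_1$ and $t_2$ the extensions are pulled back from $\mathbb P^1$, so these zeros of $\sigma_1$ have total multiplicity at least $2d$. Counting also the zeros above $\infty$, we obtain $\deg\mathcal H_2>\deg\mathcal H_1$. Moreover $\deg\mathcal H_1\ge0$ by \cite{Peters}.

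The inertia groups act on the fibres of the canonical extension through the semisimple parts of the monodromy. At $\infty$ this part is trivial on the image of $\nu$, and hence on the fibre of $\mathcal H_2^{-1}$. So $\mathcal H_2$ descends to $\mathbb P^1$, and its degree is a positive multiple of $d$. The nonzero map $\sigma_2$ has $2d-2\deg\mathcal H_2\le0$ zeros, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:thin}]
At every cusp, with local coordinate $\xi$, a frame of $\mathcal H_2$ has squared Hodge norm comparable to $|\log|\xi||$ \cite{Schmid}. The norm of $d\xi/\xi$ in the complete hyperbolic metric of $C'$ has the same size. By Lemma~\ref{l:A} we therefore have $|\sigma_2|\ge\varepsilon>0$ on $C'$.

The primitive part $U$ of $\bigwedge^2V$, twisted to weight $4$, has Hodge numbers $(1,1,1,1,1)$. Its Higgs field on $U^{4,0}$ is given by $\sigma_2$. A real Lagrangian plane in $V_\R$ corresponds to a real null vector $w\ne0$ in $U$, up to scale. The Hodge--Riemann relations give
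\[
2|w^{4,0}|^2+|w^{2,2}|^2=2|w^{3,1}|^2 .
\]
On the universal cover of $C'$, pairing with $w$ defines a holomorphic section $f_w$ of the dual of $U^{4,0}$, with $|f_w|=|w^{4,0}|$. Its Chern derivative has norm $|\sigma_2||w^{3,1}|$. This is positive and at least $\varepsilon|f_w|$. Thus the zeros of $f_w$ are simple, and the gradient of $|f_w|^2$ is bounded below in norm by a positive multiple of $|f_w|^2$. Since the metric is complete, the mountain pass lemma shows that $f_w$ has at most one zero.

The set of Lagrangian planes for which $f_w$ has a zero is open. It is nonempty, because the real form on $U^{3,1}\oplus U^{2,2}\oplus U^{1,3}$ is indefinite. So it contains a rational plane. An element of $\pi_1(C')$ which stabilises this plane fixes the unique zero, and is therefore trivial. Hence the stabiliser of the plane in $\Gamma_Y$ is finite. Its stabiliser in $\Sp(V_\Z)$ is infinite, so $\Gamma_Y$ has infinite index.
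\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $n=4$, formulas \eqref{e:period} and \eqref{e:binomial} give $\varpi=\sum_d(2d)!(4d)!\,t^d/(d!)^6$, and the result is in \cite{BT}. For $n\ge5$, combine Theorem~\ref{t:monodromy} with Propositions~\ref{p:large}, \ref{p:small} and~\ref{p:thin}.
\end{proof}

\end{document}
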